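\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notat}[thm]{Notation}
\newtheorem{quest}[thm]{Question}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\im}{\operatorname{im}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\ca}{\mathcal{A}}
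\newcommand{\cb}{\mathcal{B}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}

\title{Double exponentials of topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every topos $X$ is doubly exponentiable with respect to the object classifier $\OO$. Although $\OO^X$ is in general only a prestack, $\OO^{\OO^X}$ is a topos, and it classifies the functors out of $\Sh(X)$ that preserve filtered colimits. This answers a question of Vickers and Townsend. More generally, $Y^{\OO^X}$ is a topos for every topos $Y$. The proof rests on a coverage theorem for filtered colimits, and it is valid over any elementary base topos with a natural numbers object. We then prove the same result for $\infty$-topoi, with $\Sh(X)$ replaced by an arbitrary presentable $\infty$-category. Finally, we give applications to geometric morphisms, Scott topoi and sheafification.
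\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}
A topos $X$ can be regarded as a space whose continuous set-valued functions are its sheaves. Indeed, the objects of $\Sh(X)$ are the geometric morphisms from $X$ to the object classifier $\OO$. One would like these functions to be the points of a new space $\OO^X$. This space always exists as a functor on test topoi,
\[ \OO^X(Z)=\Sh(Z\times X), \]
but it is seldom representable. The situation is the same in the three usual categories of point-free spaces.
\begin{itemize}[leftmargin=4em]
\item[$\Loc$] For locales, the Sierpi\'nski locale $\Sier$ plays the role of $\OO$. The exponential $\Sier^X$ is a locale exactly when $X$ is locally compact \cite{Hyl81}.
\item[$\Top$] For topoi, $\OO^X$ is a topos exactly when $\Sh(X)$ is a continuous category \cite{JJ82}.
\item[$\Top_\infty$] For $\infty$-topoi, the criterion is again continuity \cite{AL18}, \cite[Thm 21.1.6.12]{SAG}.
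\end{itemize}
The space of rational numbers already fails these conditions. This paper shows that, for topoi and $\infty$-topoi, the obstruction disappears when one exponentiates a second time.

\subsection{Double exponentiability}

\subsubsection{Double exponentials in $\Loc$}
The double powerlocale, introduced in \cite{JV91}, classifies the maps out of a frame that preserve directed joins. Vickers identified it with $\Sier^{\Sier^X}$ when $X$ is locally compact \cite{Vic04}. Vickers and Townsend then removed this hypothesis \cite{VT04}: for arbitrary locales, the natural transformations $\Sier^X\to\Sier^{X'}$ are the Scott continuous maps between the frames of opens. An axiomatic proof was later given in \cite{Tow16}.

\subsubsection{Double exponentials in $\Top$}
In \cite{VT04}, Vickers and Townsend raise the corresponding question for topoi: does $\OO^{\OO^X}$ exist for every $X$? For exponentiable $X$ this follows from \cite{JJ82}, because $\OO^X$ is then an injective topos and hence exponentiable in turn. To our knowledge, the general case has remained open.

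Two neighbouring constructions are available for all $X$. The symmetric topos \cite{BC95} classifies the functors out of $\Sh(X)$ that preserve all colimits. The Scott topos \cite{Hen19,DL20} has as its \emph{objects} the functors $\Sh(X)\to\Set$ that preserve filtered colimits.

\subsubsection{The problem of base change}
Call a functor \emph{finitary} if it preserves filtered colimits. To answer the question, one has to extend a finitary functor $F\colon\Sh(X)\to\Sh(X')$ to functors
\[ \Sh(Z\times X)\longrightarrow\Sh(Z\times X'), \]
naturally in $Z$. Since $F$ need not preserve finite colimits, we cannot tensor it with $\Sh(Z)$. It is easy to extend $F$ to the $Z$-valued presheaves on a site for $X$. The difficulty is to see that this extension inverts the local isomorphisms, most of which do not come from the base topos.

As in \cite{VT04}, we look for a presentation by filtered colimits that is stable under change of base. For topoi, such a presentation has to account for pushouts along arbitrary maps out of a covering sieve, and these sieves are not finitely presentable. We isolate a set of \emph{test maps} that controls all such pushouts in every topos at once. The double exponential is then obtained by inverting a morphism in a classifying topos of diagrams, in the manner of \cite{JJ82,AL18}.

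\subsection{Structure of the paper}
\begin{itemize}
\item[\S\ref{sec:prel}] fixes conventions and recalls standard facts on prestacks, classifying topoi and sites.
\item[\S\ref{sec:cov}] introduces the test maps and proves the \textbf{coverage theorem} (Theorem~\ref{thm:cov}).
\item[\S\ref{sec:main}] proves the \textbf{main theorem}.
\begin{thm*}[Theorem~\ref{thm:main}]
For all bounded topoi $X$ and $Y$ over a base with a natural numbers object, $Y^{\OO^X}$ is a bounded topos. Its $Z$-points are the finitary functors $\Sh(X)\to\Top(Z,Y)$.
\end{thm*}
\item[\S\ref{sec:infty}] treats \textbf{higher topoi}. Here any presentable $\infty$-category $\ck$ defines a prestack $\underline{\ck}(Z)=\Sh(Z)\otimes\ck$.
\begin{thm*}[Theorem~\ref{thm:infty}]
$Y^{\underline{\ck}}$ is an $\infty$-topos for every $\infty$-topos $Y$. For presentable $\cl$, the natural transformations $\underline{\ck}\to\underline{\cl}$ are the finitary functors $\ck\to\cl$.
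\end{thm*}
\item[\S\ref{sec:ex}] gives examples and consequences.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

Nothing in this section is new. Our general reference is \cite{Joh02}.

\begin{notat}
Until the end of \S\ref{sec:main} we fix an elementary topos $\Set$ with a natural numbers object, and we call its objects sets. A \emph{topos} is a bounded topos over $\Set$, and $\Top$ is the $2$-category of these. We write $\gamma^*\colon\Set\to\Sh(Z)$ for the constant sheaf functor. A construction is \emph{geometric} if inverse image functors preserve it.

Large categories and the functors between them are indexed over $\Set$, and colimits are internal. We write $\Fin(\ck,\cl)$ for the category of finitary functors. For topoi $Z$ and $Y$ we put $Y(Z)=\Top(Z,Y)$, whose morphisms are the transformations between inverse images. This category is indexed by $I\mapsto Y(Z\times I)$. It has filtered colimits, computed on inverse images.
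\end{notat}

\begin{rem}[Why constructive arguments?]
The reader may take $\Set$ to be the classical category of sets. Even then \S\ref{sec:cov} has to be constructive, because we will apply it inside an arbitrary topos.
\end{rem}

\subsection{Prestacks and their exponentials}

\begin{defn}
A \emph{prestack} is a pseudofunctor from $\Top^\op$ to categories. We write $\Nat(\ca,\cb)$ for the category of pseudonatural transformations and modifications. The exponential is the prestack
\[ \cb^{\ca}(Z)=\Nat(Z\times\ca,\cb). \]
We identify a topos $Y$ with $Y(-)$, and we say that a prestack \emph{is a topos} if it is representable.
\end{defn}

By the Yoneda lemma, $\OO^X(Z)\simeq\Sh(Z\times X)$. In the next lemma the right adjoints are not assumed to be natural.

\begin{lem}\label{lem:loc}
Let $a\colon\ca\to\ca'$ be a map of prestacks whose components have fully faithful right adjoints. For every topos $Z$ and prestack $\cb$, the restriction
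\[ \Nat(Z\times\ca',\cb)\longrightarrow\Nat(Z\times\ca,\cb) \]
is fully faithful. Its essential image consists of the $\alpha$ such that, for every $z\colon Z'\to Z$, the functor $\alpha_{Z'}(z,-)$ inverts all morphisms inverted by $a_{Z'}$.
\end{lem}

\begin{proof}
Each functor $1\times a_{Z'}\colon Z(Z')\times\ca(Z')\to Z(Z')\times\ca'(Z')$ is a reflective localization. Precomposition with it is therefore fully faithful on functor categories. The essential image consists of the functors inverting the pairs $(1_z,\varphi)$ with $a_{Z'}\varphi$ invertible. So the components of $\alpha$ descend exactly under the stated condition. By full faithfulness, the pseudonaturality isomorphisms and the components of modifications descend uniquely, and their coherence equations can be checked after precomposition.
\end{proof}

\subsection{The classifier of presheaves}
Let $C$ be a small category and $y\colon C\to\widehat C$ its Yoneda embedding. Let $C_f$ be the small category whose objects are the presentations of presheaves by finite lists of generators and relations. Its morphisms are the maps between the presented presheaves. For $B\in C_f$, the set $\widehat C(B,A)$ is a finite limit of values of $A$. Consequently $C_f$ and the sets $\widehat C(B,A)$ are geometric.

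We define the topos $T_C$ by $\Sh(T_C)=[C_f,\Set]$. In particular, $T_1=\OO$.

\begin{prop}\label{prop:T}
Let $Z$ and $Y$ be topoi.
\begin{enumerate}
\item $T_C(Z)\simeq[C^\op,\Sh(Z)]$ and $\Sh(Z\times T_C)\simeq[C_f,\Sh(Z)]$.
\item For $G\in\Sh(Z\times T_C)$ and $A\in T_C(Z)$, the pullback of $G$ along $(1,A)$ is the filtered colimit
\[ G(A)=\colim_{(B\to A)\in C_f\downarrow A}G(B), \]
formed internally in $\Sh(Z)$. Thus, in the internal logic of $Z$, the functor $A\mapsto G(A)$ is the finitary extension of $G$ to all presheaves.
\item $Y^{T_C}$ is a topos, and evaluation at constant presheaves gives
\[ Y(Z\times T_C)\simeq[C_f,Y(Z)]\simeq\Fin(\widehat C,Y(Z)). \]
\end{enumerate}
\end{prop}

\begin{proof}
The flat presheaves on $C_f$ are those of the form $\widehat C(-,A)$. So (1) and (2) are Diaconescu's theorem and the stability of diagram topoi under pullback \cite[B3.2]{Joh02}. In (3), the first equivalence follows from (1), and the second from $\widehat C=\operatorname{Ind}(C_f)$. Finally, $C_f$-shaped diagrams of models of a geometric theory are the models of another geometric theory, which has a classifying topos \cite[B4.2]{Joh02}.
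\end{proof}

\subsection{Sites}

\begin{defn}
A \emph{site} $(C,J)$ is a small category $C$ with a family of sieves $S_j\subseteq yc_j$, indexed by a set $J$, such that every pullback of a member of the family is again a member. A presheaf $A$ is a \emph{sheaf} (resp.\ \emph{separated}) if every restriction $A(c_j)\to\widehat C(S_j,A)$ is bijective (resp.\ injective).
\end{defn}

We omit the transitivity axiom so that the notion of site is geometric. We will use the following facts \cite[A4.3--A4.5, C2.1, C2.4]{Joh02}.

\begin{prop}\label{prop:sites}\leavevmode
\begin{enumerate}
\item The sheaves on a site form a topos $X$, and every topos arises in this way. The reflection $a\colon\widehat C\to\Sh(X)$ is left exact. Every separated presheaf embeds in a sheaf.
\item For every topos $Z$, the internal sheaves on $\gamma^*(C,J)$ form the category $\Sh(Z\times X)$. The sheafification functors $T_C(Z)\to\Sh(Z\times X)$ form a map of prestacks $a\colon T_C\to\OO^X$.
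\item For every topos $U$ and morphism $m$ of $\Sh(U)$, there is a subtopos of $U$ through which $f\colon Z\to U$ factors exactly when $f^*m$ is invertible.
\end{enumerate}
\end{prop}

We write $\eta_A\colon A\to aA$ for the unit. A \emph{local isomorphism} is a map inverted by $a$.

\section{A coverage theorem for filtered colimits}\label{sec:cov}

Fix a site $(C,J)$. We give a geometric criterion for a finitary functor on $\widehat C$ to factor through sheafification.

\subsection{Test maps}

\begin{defn}\label{def:test}
The \emph{generating maps} are the inclusions and the codiagonals
\[ S_j\to yc_j,\qquad yc_j\sqcup_{S_j}yc_j\to yc_j\qquad(j\in J). \]
A \emph{test datum} consists of a generating map $w\colon P\to Q$, a morphism $B\to B'$ of $C_f$, and a map $B\to P$. Its \emph{test map} is
\[ w\sqcup_BB'\colon\ P\sqcup_BB'\longrightarrow Q\sqcup_BB'. \]
\end{defn}

\begin{lem}\label{lem:geom}
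Test maps are local isomorphisms. For every topos $Z$, the family of test maps of $\gamma^*(C,J)$ is the inverse image of the family of test maps of $(C,J)$.
\end{lem}

\begin{proof}
The functor $a$ inverts $S_j\to yc_j$ and preserves pushouts, which proves the first claim. The set of test data is built from $J+J$, the category $C_f$ and the sets $\widehat C(B,P)$ with $B\in C_f$. These are geometric, and so are pushouts of presheaves.
\end{proof}

The set of \emph{all} maps from $P$ to a given presheaf is not geometric, so new pushouts of $w$ appear after a change of base. The next lemma shows that they impose no new conditions.

\begin{lem}\label{lem:push}
Every pushout of a generating map is a filtered colimit of test maps.
\end{lem}

\begin{proof}
Let $w\colon P\to Q$ be a generating map and $u\colon P\to A$ any map. The arrow category of $\widehat C$ is again a presheaf category, and its finitely presentable objects have finitely presentable domain and codomain. So $u$ is a filtered colimit of morphisms $B_i\to B_i'$ of $C_f$. The maps $B_i\to P$ make these into test data. Since colimits commute with pushouts and the index category is connected,
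\[ \colim_i\,(P\sqcup_{B_i}B_i')\cong P\sqcup_PA\cong A,\qquad
   \colim_i\,(Q\sqcup_{B_i}B_i')\cong Q\sqcup_PA. \]
Hence the colimit of the test maps $w\sqcup_{B_i}B'_i$ is $A\to Q\sqcup_PA$.
\end{proof}

\begin{rem}[The generating maps do not suffice]
Over classical sets, let $C=1$ with the empty sieve as a cover. Every map is then a local isomorphism, and the generating maps are $0\to1$ and $2\to1$. Let $F(A)$ be the pointed set obtained from $A^3$ by collapsing the triples with a repeated entry to a base point. This finitary functor inverts both generating maps, but it does not invert $3\to1$.
\end{rem}

\subsection{A closure principle}
Transfinite iteration is not available inside a topos. We replace it with Pataraia's fixed point argument, in the version for families of maps due to Escard\'o \cite{Esc03}. Directed families are inhabited by convention.

\begin{lem}\label{lem:pat}
Let $\cg$ be an inhabited set of subsets of a set $V$, closed under directed unions. For $M\in\cg$ and $k$ in a set $K$, suppose given a proposition $\varphi_k(M)$ and a subset $M^{+k}\supseteq M$ of $V$, both monotone in $M$. Assume that $\varphi_k(M)$ implies $M^{+k}\in\cg$. Then there is an $M\in\cg$ such that, for all $k$, $\varphi_k(M)$ implies $M^{+k}=M$.
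\end{lem}

\begin{proof}
Let $H$ be the set of monotone maps $t\colon\cg\to\cg$ with $M\subseteq t(M)$ for all $M$, ordered pointwise. It contains the identity, and $s,t\le s\circ t$. So $H$ is directed, and its pointwise union $h$ is its largest element. In particular $t\circ h=h$ for all $t\in H$. Now put
\[ t_k(M)=\bigcup\bigl(\{M\}\cup\{M^{+k}\mid\varphi_k(M)\}\bigr). \]
This is a directed union of members of $\cg$, and it is monotone in $M$. Hence $t_k\in H$. Any value of $h$ is fixed by all the $t_k$, and so has the required property.
\end{proof}

\subsection{The coverage theorem}

\begin{thm}\label{thm:cov}
A finitary functor $F\colon\widehat C\to\Set$ that inverts the test maps inverts all local isomorphisms.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:push}, $F$ inverts every pushout of a generating map. We factor $\eta_A$ through its image and treat the two factors in turn.
\begin{itemize}[leftmargin=4em]
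\item[Step 1] \emph{$F$ inverts $A\to\im\eta_A$ for every presheaf $A$.}

Let $\cg$ be the set of congruences $R\subseteq\ker\eta_A$ on $A$ such that $F$ inverts $A\to A/R$. It contains the diagonal. It is closed under directed unions, because $A/\bigcup R_i=\colim A/R_i$ and $F$ is finitary.

For $k=(j,x,x')$ with $x,x'\in A(c_j)$, let $\varphi_k(R)$ say that $(xs,x's)\in R$ for all $s\in S_j$. Let $R^{+k}$ be the congruence generated by $R$ and $(x,x')$. Suppose that $R\in\cg$ and that $\varphi_k(R)$ holds. Since $aA$ is separated, $R^{+k}\subseteq\ker\eta_A$. Moreover, $x$ and $x'$ define a map $yc_j\sqcup_{S_j}yc_j\to A/R$, and the pushout of the codiagonal along it is $A/R\to A/R^{+k}$. Hence $R^{+k}\in\cg$.

Lemma~\ref{lem:pat} now gives an $R\in\cg$ with $A/R$ separated. Embed $A/R$ in a sheaf. The resulting map from $A$ to this sheaf has kernel $R$ and factors through $\eta_A$. Therefore $R=\ker\eta_A$.

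\item[Step 2] \emph{$F$ inverts $\im\eta_A\to aA$ for every presheaf $A$.}

Let $\cg$ be the set of presheaves $M$ with $\im\eta_A\subseteq M\subseteq aA$ such that $F$ inverts $\im\eta_A\to M$. It contains $\im\eta_A$ and is closed under directed unions. For $M\in\cg$ the inclusion $M\to aA$ is a local isomorphism, since its sheafification is monic and split epic.

For $k=(j,x)$ with $x\colon yc_j\to aA$, let $\varphi_k(M)$ say that $x$ maps $S_j$ into $M$. Let $M^{+k}=M\cup\im x$. Suppose that $M\in\cg$ and that $\varphi_k(M)$ holds, and consider
\[ M\longrightarrow N=M\sqcup_{S_j}yc_j\longrightarrow aA. \]
The first map is a pushout of a generating map, so both $F$ and $a$ invert it. The second map is therefore a local isomorphism into a sheaf, that is, a sheafification of $N$. Its image is $M^{+k}$. By Step 1 applied to $N$, the functor $F$ inverts $N\to M^{+k}$. Hence $M^{+k}\in\cg$.

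Lemma~\ref{lem:pat} now gives an $M\in\cg$ that contains the amalgamation in $aA$ of each of its matching families. So $M$ is a sheaf, and the local isomorphism $M\to aA$ is invertible.

\item[Step 3] By Steps 1 and 2, $F$ inverts every $\eta_A$. If $f\colon A\to A'$ is a local isomorphism, then $\eta_{A'}\circ f=af\circ\eta_A$ with $af$ invertible. So $F$ inverts $f$. \qedhere
\end{itemize}
\end{proof}

\begin{rem}\label{rem:internal}
The functor $F$ is determined by the small diagram $F|_{C_f}$, so both sets $\cg$ are defined by bounded formulas. We used neither excluded middle nor choice. The theorem therefore holds in every $\Sh(Z)$, for the functors of Proposition~\ref{prop:T}(2).
\end{rem}

\section{Main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be topoi. Then $Y^{\OO^X}$ is a topos. For every topos $Z$, with projection $\pi\colon Z\times X\to X$, the functor
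\[ \Nat(Z\times\OO^X,Y)\longrightarrow\Fin(\Sh(X),Y(Z)),\qquad
   \alpha\longmapsto\alpha_Z(1_Z,\pi^*(-)), \]
is an equivalence.
\end{thm}

Choose a site $(C,J)$ for $X$ and write $T=T_C$. We first solve the problem of base change, and then deduce the theorem.

\subsection{Base change for finitary functors}

\begin{prop}\label{prop:bc}
Let $F\colon Z\times T\to Y$ be a geometric morphism, and let $F_0\colon\widehat C\to Y(Z)$ be the corresponding finitary functor. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every $z\colon Z'\to Z$, the functor $F(z,-)\colon T(Z')\to Y(Z')$ inverts the local isomorphisms.
\item $F_0$ inverts the local isomorphisms.
\item $F_0$ inverts the test maps.
\end{enumerate}
\end{prop}

\begin{proof}
Inverse images preserve local isomorphisms by Proposition~\ref{prop:sites}(2). So (a) implies (b). By Lemma~\ref{lem:geom}, (b) implies (c).

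Assume (c) and fix $z\colon Z'\to Z$. A morphism of $Y(Z')$ is invertible if its component at each $E\in\Sh(Y)$ is invertible. Fix such an $E$, and put
\[ G=(z\times1)^*F^*E\in\Sh(Z'\times T). \]
For $A\in T(Z')$ we have $F(z,A)^*E\cong G(A)$, naturally in $A$. By Proposition~\ref{prop:T}(2), in the internal logic of $Z'$ this is a finitary set-valued functor of the presheaf $A$. Pulling (c) back along $z$ shows that $G$ inverts the inverse image of the family of test maps. By Lemma~\ref{lem:geom}, this is the family of \emph{all} test maps of the internal site $\gamma^*(C,J)$. Theorem~\ref{thm:cov}, applied in $\Sh(Z')$, shows that $G$ inverts every local isomorphism.
\end{proof}

\subsection{Construction of the double exponential}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode
\begin{itemize}[leftmargin=4em]
\item[Step 1] Apply Lemma~\ref{lem:loc} to $a\colon T\to\OO^X$. Together with the Yoneda lemma, it identifies $\Nat(Z\times\OO^X,Y)$ with the full subcategory of $Y(Z\times T)$ on the $F$ satisfying (a). This identification is natural in $Z$.

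\item[Step 2] We show that (c) defines a subtopos of the topos $U=Y^T$. Let $I$ be the set of test data. The family of test maps is a morphism of $T(I)$, and the evaluation $U\times T\to Y$ turns it into a morphism $\mu$ of $Y(U\times I)$.

Choose a site for $Y$, with set of objects $D$. A morphism between generalized points of $Y$ is invertible exactly when it is invertible on the $D$-indexed family of representable sheaves. Evaluating $\mu$ on this family gives a morphism $m$ of $\Sh(U)$ over $\gamma^*(I\times D)$. The transpose of $f\colon Z\to U$ satisfies (c) exactly when $f^*m$ is invertible. By Proposition~\ref{prop:sites}(3), this condition defines a subtopos of $U$. By Step 1 and Proposition~\ref{prop:bc}, this subtopos represents $Y^{\OO^X}$.

\item[Step 3] Colimits of sheaves are sheafified colimits of presheaves, so a functor $G$ on $\Sh(X)$ is finitary exactly when $G\circ a$ is. Hence $G\mapsto G\circ a$ identifies $\Fin(\Sh(X),Y(Z))$ with the full subcategory of $\Fin(\widehat C,Y(Z))\simeq Y(Z\times T)$ defined by (b). By Proposition~\ref{prop:bc}, this is the subcategory found in Step 1. Since $F_0$ is obtained by evaluating $F$ at constant presheaves, the resulting equivalence is the functor in the statement. \qedhere
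\end{itemize}
\end{proof}

\begin{defn}
The \emph{double power topos} of $X$ is $\PP X=\OO^{\OO^X}$.
\end{defn}

\begin{cor}\label{cor:ff}
For all topoi $X$ and $X'$ we have
\[ \Top(X',\PP X)\simeq\Nat(\OO^X,\OO^{X'})\simeq\Fin(\Sh(X),\Sh(X')). \]
The second equivalence takes the (indexed) component at the terminal topos.
\end{cor}

\begin{proof}
Both categories on the left are equivalent to $\Nat(X'\times\OO^X,\OO)$. Apply Theorem~\ref{thm:main} with $Z=X'$ and $Y=\OO$.
\end{proof}

\section{Double exponentials of \texorpdfstring{$\infty$}{infinity}-topoi}\label{sec:infty}

The proof of Theorem~\ref{thm:cov} reaches the sheafification through a quotient and a subobject, which is not possible for higher sheaves. We replace it with the small object argument, and we replace Lemma~\ref{lem:push} with a classifying topos for pushouts. This argument does not need the localization to be left exact.

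\begin{notat}
In this section the base is the $\infty$-category $\Spc$ of spaces, and we argue classically. Prestacks are enriched presheaves of large $\infty$-categories on the $(\infty,2)$-category $\Top_\infty$; see \cite{Hin20} for the Yoneda lemma. For a presentable $\infty$-category $\ck$ we put
\[ \underline{\ck}(Z)=\Sh(Z)\otimes\ck. \]
Since $\Sh(Z\times X)\simeq\Sh(Z)\otimes\Sh(X)$ by \cite[\S2.3]{AL18}, we have $\OO^X\simeq\underline{\Sh(X)}$.
\end{notat}

\begin{thm}\label{thm:infty}
Let $\ck$ be a presentable $\infty$-category.
\begin{enumerate}
\item For every $\infty$-topos $Y$, the prestack $Y^{\underline{\ck}}$ is an $\infty$-topos, and $Y^{\underline{\ck}}(Z)\simeq\Fin(\ck,Y(Z))$. In particular, $\OO^{\OO^X}$ is an $\infty$-topos for every $\infty$-topos $X$.
\item For every presentable $\cl$, taking the component at the terminal $\infty$-topos is an equivalence $\Nat(\underline{\ck},\underline{\cl})\simeq\Fin(\ck,\cl)$.
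\end{enumerate}
\end{thm}

We prove both parts together, writing $\cb$ for either $Y$ or $\underline{\cl}$.

\subsection{The case of presheaves}
For a small $\infty$-category $D$, let $D_f\subseteq\widehat D$ be the closure of the representables under finite colimits, and put $\Sh(T_D)=[D_f,\Spc]$. Then $T_D(Z)\simeq[D^\op,\Sh(Z)]$ by \cite[\S2.1]{AL18}. For $F\in\cb(Z\times T_D)$ and $A\in T_D(Z)$, let $F(A)\in\cb(Z)$ be the pullback of $F$ along $(1,A)$. We regard objects of $\widehat D$ as constant objects of $T_D(Z)$.

\begin{lem}\label{lem:inftyT}
The functor $A\mapsto F(A)$ is finitary, and evaluation at constant presheaves gives
\[ \cb(Z\times T_D)\simeq[D_f,\cb(Z)]\simeq\Fin(\widehat D,\cb(Z)). \]
\end{lem}

\begin{proof}
Filtered colimits of geometric morphisms are computed on inverse images. So $(1,A)^*$ depends finitarily on $A$, and the same is true of $(1,A)^*\otimes\cl$. This proves the first claim.

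Next, $\Sh(Z\times T_D)\simeq[D_f,\Sh(Z)]$. For $\cb=Y$, the first equivalence holds because limits and colimits of diagrams are pointwise. For $\cb=\underline{\cl}$, it holds because $[D_f,\Sh(Z)]\otimes\cl\simeq[D_f,\Sh(Z)\otimes\cl]$. The second equivalence follows from $\widehat D=\operatorname{Ind}(D_f)$.
\end{proof}

\subsection{The generic pushout}
Write $\ck$ as the localization of some $\widehat C$ at a set of maps $W$, and put $T=T_C$. We may assume that, along with $P\to Q$, the set $W$ contains the codiagonal $Q\sqcup_PQ\to Q$. The $\infty$-category $\underline{\ck}(Z)$ is the reflective localization of $T(Z)$ at the maps $E\otimes w$, where $w\in W$ and $E$ runs through a set generating $\Sh(Z)$ under colimits \cite[\S2.3]{AL18}. We call the maps inverted by this localization \emph{local equivalences}.

Fix $w\colon P\to Q$ in $W$. Let $C_{/P}$ be the $\infty$-category of elements of $P$, and form the pushout of $\infty$-categories
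\[ C_P=C\sqcup_{C_{/P}}(C_{/P})^{\triangleright}. \]
A functor $C_P^\op\to\Sh(Z)$ consists of an $A\in T(Z)$, an $E\in\Sh(Z)$, and a cone of maps $E\to A(c)$ indexed by $C_{/P}$. As $P$ is the colimit of its elements, such a cone is a map $u\colon E\otimes P\to A$. This description is compatible with inverse images. Hence the presheaf topos $U_w=T_{C_P}$ classifies the triples $t=(E,A,u)$. Each triple has an associated pushout
\[ \sigma_t\colon A\longrightarrow A\sqcup_{E\otimes P}(E\otimes Q), \]
whose formation commutes with inverse images.

\begin{defn}
The \emph{test maps} are the morphisms $\sigma_t$ of $\widehat C$, for $w\colon P\to Q$ in $W$ and $t\in(C_P)_f$. They form a small family of local equivalences.
\end{defn}

\begin{prop}\label{prop:inftycov}
If $F\in\cb(Z\times T)$ inverts the test maps, then it inverts every local equivalence of $T(Z)$.
\end{prop}

\begin{proof}\leavevmode
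\begin{itemize}[leftmargin=4em]
\item[Step 1] \emph{$F$ inverts every pushout of a map $E\otimes w$.}

Let $\sigma$ be the pushout associated with the generic triple over $U_w$. Pull both $F$ and $\sigma$ back to $Z\times U_w$. By Lemma~\ref{lem:inftyT}, $F(\sigma)$ is a morphism of
\[ \cb(Z\times U_w)\simeq[(C_P)_f,\cb(Z)]. \]
Its components are the values of $F$ at test maps, so it is invertible. For any triple $t\colon Z\to U_w$, the morphism $F(\sigma_t)$ is the pullback of $F(\sigma)$ along $(1,t)$. Hence it is invertible too.

\item[Step 2] \emph{$F$ inverts the unit of the localization at every $A\in T(Z)$.}

Apply the small object argument \cite[Prop 1.4.7]{DAGX} to the set of maps $E\otimes w$ above. It gives a transfinite composite $A\to A'$ of pushouts of these maps, such that $A'$ has the extension property against each of them. This set is closed under codiagonals. So each map
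\[ \operatorname{Map}(E\otimes Q,A')\to\operatorname{Map}(E\otimes P,A') \]
is surjective on $\pi_0$, as are all its iterated diagonals. By Whitehead's theorem it is an equivalence. Thus $A'$ is local, and the local equivalence $A\to A'$ is the unit. Since $F$ is finitary, Step 1 shows that $F$ inverts it.
\end{itemize}
A functor that inverts all the units inverts all local equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
We first check the analogue of Lemma~\ref{lem:loc}. Let $\cn(Z')\subseteq T(Z')^{[1]}$ be the full subcategory of local equivalences. These form a prestack $\cn$, and $Z\times\underline{\ck}$ is the pushout of
\[ Z\times\cn\longleftarrow Z\times\cn\times[1]\longrightarrow Z\times T. \]
Indeed, pushouts of prestacks are computed at each $Z'$, where this pushout freely inverts the local equivalences. A modification is invertible when its components are. Therefore $\Nat(Z\times\underline{\ck},\cb)$ is the full subcategory of $\cb(Z\times T)$ on those $F$ whose pullback along every $Z'\to Z$ inverts the local equivalences of $T(Z')$.

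The property of inverting the test maps is inherited by these pullbacks. By Proposition~\ref{prop:inftycov}, the condition on $F$ is therefore equivalent to inverting the test maps. It is then also equivalent to the intermediate condition of inverting the local equivalences of $\widehat C$. Lemma~\ref{lem:inftyT} now gives
\[ \Nat(Z\times\underline{\ck},\cb)\simeq\Fin(\ck,\cb(Z)). \]
This proves (2), on taking $Z=1$, and the formula in (1).

It remains to represent $Y^{\underline{\ck}}$. The presheaf topos $T$ is exponentiable \cite{AL18}, so $Y^T$ is an $\infty$-topos. Apply the universal $F$ to the test maps, and evaluate on a set of objects generating $\Sh(Y)$ under colimits. This gives a set of morphisms of $\Sh(Y^T)$. The subtopos that universally inverts them exists by \cite[Prop 6.2.1.2]{HTT}, and it represents $Y^{\underline{\ck}}$.
\end{proof}

\section{Examples and consequences}\label{sec:ex}

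We return to the setting of \S\ref{sec:main}, except in \S\ref{subsec:sheafif}.

\subsection{The double power monad}
By Corollary~\ref{cor:ff}, $\PP$ is right biadjoint to the $2$-functor that regards a geometric morphism $X'\to X$ as a finitary functor $\Sh(X)\to\Sh(X')$. It is therefore a pseudomonad on $\Top$, whose Kleisli morphisms are the finitary functors. The construction is also stable under change of base.

\begin{cor}
Let $g\colon\Set'\to\Set$ be any geometric morphism. The pullback of $\PP X$ along $g$ is the double power topos, relative to $\Set'$, of the pullback of $X$.
\end{cor}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, $\PP X$ classifies the diagrams on $C_f$ whose finitary extension inverts the test maps. The category $C_f$, the test maps and the colimit formula of Proposition~\ref{prop:T}(2) are all preserved by $g^*$.
\end{proof}

\subsection{A finitary description of geometric morphisms}
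The definition of a geometric morphism involves infinite colimits. On the prestacks $\OO^X$, this part of the definition follows from naturality.

\begin{cor}
$\Top(X',X)$ is equivalent to the full subcategory of $\Nat(\OO^X,\OO^{X'})$ on the transformations whose components preserve finite limits and finite colimits.
\end{cor}

\begin{proof}
A geometric morphism $f$ gives such a transformation, with components $(1\times f)^*$. Conversely, let $\alpha$ be such a transformation. The corresponding finitary functor preserves finite colimits, hence all small colimits. It also preserves finite limits, so it is an inverse image $f^*$. By Corollary~\ref{cor:ff}, $\alpha$ is isomorphic to the transformation given by $f$, and the correspondence is fully faithful.
\end{proof}

\subsection{The Scott topos}
Suppose that the base is the classical category of sets. The Scott topos $\mathsf S(\ck)$ of a locally presentable category $\ck$ has $\Fin(\ck,\Set)$ as its category of sheaves. It satisfies $\Top(\mathsf S(\ck),Y)\simeq\Fin(\ck,Y(1))$ by \cite[Prop 2.3]{Hen19}. Theorem~\ref{thm:main} with $Z=1$ thus gives it a second universal property.

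\begin{cor}
For every topos $X$, the prestack $\OO^X$ has a reflection into topoi, namely $\mathsf S(\Sh(X))$. That is, naturally in $Y$,
\[ \Nat(\OO^X,Y)\simeq\Top(\mathsf S(\Sh(X)),Y). \]
\end{cor}

\begin{exa}
Let $X=\mathbb Q$ with its usual topology. It is not locally compact, so $\OO^{\mathbb Q}$ is not a topos \cite{JJ82}. Nevertheless, the sheaves on this prestack form the Grothendieck topos $\Fin(\Sh(\mathbb Q),\Set)$. The same category is the category of points of $\PP\mathbb Q$.
\end{exa}

\subsection{Sheafification with arbitrary coefficients}\label{subsec:sheafif}
The next statement assumes neither compact generation nor exactness of filtered colimits.

\begin{cor}
Let $F\colon\ck\to\cl$ be a finitary functor between presentable $\infty$-categories, and let $Z$ be a subtopos of a presheaf $\infty$-topos $\widehat D$. If a morphism $\varphi$ of $[D^\op,\ck]$ is inverted by sheafification to $\Sh(Z)\otimes\ck$, then $F\circ\varphi$ is inverted by sheafification to $\Sh(Z)\otimes\cl$.
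\end{cor}

\begin{proof}
Extend $F$ to $\alpha\colon\underline{\ck}\to\underline{\cl}$ by Theorem~\ref{thm:infty}(2). Naturality with respect to the points of $\widehat D$ given by $D$, and the morphisms between them, shows that $\alpha_{\widehat D}$ is composition with $F$. Naturality with respect to $Z\to\widehat D$ then gives the claim.
\end{proof}

Our proofs use that $\OO^X$ is a localization of a representable prestack. We do not have such a presentation when the inner copy of $\OO$ is replaced by an arbitrary topos, and we leave that case open.

\begin{quest}
For which topoi $Y$ is $\OO^{Y^X}$ a topos for every $X$?
\end{quest}

\end{document}
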